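\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\CN}{\mathcal{CN}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}
\title[Periodic weights: a short proof]{A short proof of the Gaussian criterion for random multiplicative functions with periodic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function and let $\theta$ satisfy a mild Diophantine condition. Schlitt characterized the $1$-periodic functions $g$ of bounded variation for which $\sum_{n\le N}f(n)g(\theta n)$ is asymptotically Gaussian. We give a short proof of his theorem, under a weaker condition on $\theta$. We show that for every $g$ the limit is a Gaussian with an explicit random variance, so that both directions of the criterion follow together. No martingales are used, and all our exponential sums reduce to geometric series.
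\end{abstract}
\maketitle

\section{Introduction}

A Steinhaus random multiplicative function is a completely multiplicative function $f$ whose values at the primes are independent and uniform on the unit circle. Its partial sums are typically smaller than their standard deviation: Harper \cite[Theorem 1]{Harper} showed that
\begin{equation}\label{eq:harper}
\E\Big|\sum_{n\le N}f(n)\Big|=o(\sqrt N).
\end{equation}
An additive twist restores Gaussian behavior. Soundararajan and Xu \cite[Theorem 1.6]{SX} proved that $N^{-1/2}\sum_{n\le N}f(n)e(\theta n)$ tends in distribution to a standard complex Gaussian, provided that
\begin{equation}\label{eq:dioph}
\|n\theta\|\ge C\exp(-|n|^{\kappa})\qquad\text{for all }n\in\Z\setminus\{0\},
\end{equation}
with $\kappa=1/50$ and some $C>0$. Wang \cite{Wang} has treated polynomial phases by the method of moments. Schlitt \cite{Schlitt} replaced the exponential by a general periodic weight, and found exactly when the limit is still Gaussian. Our purpose is to give a simpler proof of that result.

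From now on, $\theta$ is fixed and satisfies \eqref{eq:dioph} for some $C>0$ and some $0<\kappa<1$. In particular it is irrational. Let $\BV$ be the space of $1$-periodic complex functions with bounded variation on $[0,1]$. For $g\in\BV$, put
\[
V_g(N):=\sum_{n\le N}|g(\theta n)|^2,\qquad
S_g(N):=\frac1{\sqrt{V_g(N)}}\sum_{n\le N}f(n)g(\theta n).
\]

\begin{thm}\label{thm:A}
Let $g\in\BV$ with $\|g\|_2>0$. The following are equivalent.
\begin{enumerate}
\item As $N\to\infty$, $S_g(N)$ tends in distribution to $\CN\big(0,\,1-|\hat g(0)|^2/\|g\|_2^2\big)$.
\item Whenever $a$ and $b$ are distinct coprime positive integers,
\[
\int_0^1g(at)\overline{g(bt)}\,dt=\bigg|\int_0^1g(t)\,dt\bigg|^2.
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.3]{Schlitt}. There $\kappa=1/127$, and $g$ is non-constant and normalized at its jumps, which implies $\|g\|_2>0$.

We obtain Theorem \ref{thm:A} by finding the limit law for every $g$. For positive integers $a,b$, let
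\[
\rho_g(a,b):=\int_0^1g(at)\overline{g(bt)}\,dt-|\hat g(0)|^2.
\]
With $\sum^*$ denoting a sum over ordered pairs of coprime positive integers, define
\[
T_g(N):=\frac1{\sqrt N}\sum_{n\le N}f(n)g(\theta n),\qquad
W_g:=\sumstar_{a,b}\frac{\rho_g(a,b)}{\max(a,b)}\,f(a)\overline{f(b)}.
\]

\begin{thm}\label{thm:B}
Let $g\in\BV$. Then $W_g\ge0$ almost surely, and $T_g(N)$ tends in distribution to $\sqrt{W_g}\,Z$, where $Z\sim\CN(0,1)$ is independent of $f$.
\end{thm}

Condition (2) says precisely that $W_g$ is constant. It fails, for example, for $g(t)=e(t)+e(2t)$, where $W_g=2+\Re f(2)$.

\begin{rem}
The only deep result we quote is \eqref{eq:harper}. As in \cite{Schlitt}, its sole use is to remove the constant term of $g$, so it is not needed when $\hat g(0)=0$. It cannot be avoided in general, because Theorem \ref{thm:A} for $g(t)=1+\epsilon e(t)$ gives $\limsup N^{-1/2}\E|\sum_{n\le N}f(n)|\le2\epsilon$.
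\end{rem}

Let us compare the two proofs. For sufficiency, Schlitt applies the martingale criterion of \cite{SX}. This sorts the integers by their largest prime factor, and so calls for estimates of exponential sums over smooth numbers and over primes. For necessity, he also bounds a sixth moment, using the Burkholder--Davis--Gundy inequality and further sums over primes.

We instead fix a \emph{finite} set $\CP$ of primes for which $\lambda=\sum_{p\in\CP}1/p$ is large. Most integers have about $\lambda$ prime factors in $\CP$. Hence $\lambda T_g(N)$ is approximately $\sum_{p\in\CP}U_p$, where $U_p$ is the part of $T_g(N)$ that involves $f(p)$. A short differentiation argument then reduces Theorem \ref{thm:B} to the joint fourth moments of the $U_p$. The only constraint in $U_p$ is $p\mid n$, so these moments can be found by summing geometric series. Since the limit law is identified, necessity follows from Jensen's inequality. We do not consider Schlitt's separate theorem on sums over rough numbers.

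Several ideas are borrowed. Using the Tur\'an--Kubilius inequality for a finite set of primes is the device in K\'atai's proof \cite{Katai} of Daboussi's theorem. Lemma \ref{lem:stein} adapts to a random variance the characteristic function form of Stein's method, as found in Tikhomirov \cite{Tikhomirov} and Bolthausen \cite{Bolthausen}. Another form of Stein's method was applied to random multiplicative functions by Chatterjee and Soundararajan \cite{CS}. Indexing the fourth moment by coprime pairs, and using \eqref{eq:dioph} through a spacing argument, both follow \cite{SX,Schlitt}. The analogue of Proposition \ref{prop:fourth} without divisibility conditions is \cite[Lemma 6.2]{Schlitt}, and the quantity $\Delta(g)$ appearing there is the variance of $W_g$. For multiplicative weights, Gaussian limits with a random variance were obtained by Gorodetsky and Wong \cite{GW}.

\subsection*{Notation}
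We put $e(x)=e^{2\pi ix}$ and $\hat g(\ell)=\int_0^1g(t)e(-\ell t)\,dt$. The distance from $x$ to $\Z$ is $\|x\|$, and $\|g\|_2$ is the norm in $L^2[0,1]$. The letters $p,q$ are reserved for primes, and $[p,q]$ is their least common multiple. The law $\CN(0,\sigma^2)$ is that of a complex variable $Z$ with $\E e^{i\Re(\bar wZ)}=e^{-\sigma^2|w|^2/4}$ for all complex $w$. Implied constants may depend on $\theta$, $C$, $\kappa$ and $g$.

\section{Preliminary Lemmas}

\subsection{The Random Variance}
Unique factorization gives $\E[f(m)\overline{f(n)}]=\mathbf 1_{m=n}$. For $g\in\BV$ the function $|g|^2$ is Riemann integrable, so Weyl's equidistribution theorem yields
\begin{equation}\label{eq:second}
\E|T_g(N)|^2=\frac{V_g(N)}N\longrightarrow\|g\|_2^2.
\end{equation}
The same relation shows that the variables $f(a)\overline{f(b)}$, with $a,b$ coprime, are orthonormal.

\begin{lem}\label{lem:W}
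Let $g\in\BV$. The series $W_g$ converges absolutely to a bounded real random variable, and
\begin{equation}\label{eq:Wmoments}
\E W_g=\rho_g(1,1)=\|g\|_2^2-|\hat g(0)|^2,\qquad
\E W_g^2=\sumstar_{a,b}\frac{|\rho_g(a,b)|^2}{\max(a,b)^2}.
\end{equation}
If $Q_L(t)=\sum_{0<|\ell|\le L}\hat g(\ell)e(\ell t)$, then $W_{Q_L}\to W_g$ uniformly in $f$ as $L\to\infty$.
\end{lem}

\begin{proof}
For coprime $a,b$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\rho_g(a,b)=\sum_{r\ne0}\hat g(rb)\overline{\hat g(ra)}.
\end{equation}
Bounded variation implies $\hat g(\ell)\ll1/|\ell|$. Thus $W_g$ is a series in $a,b,r$ whose terms are $O(r^{-2}(ab)^{-3/2})$, and $W_{Q_L}$ is its partial sum over $|r|\max(a,b)\le L$. This proves the assertions about convergence and boundedness. The sum is real because $\rho_g(b,a)=\overline{\rho_g(a,b)}$, and \eqref{eq:Wmoments} follows from orthonormality.
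\end{proof}

\subsection{Diophantine Spacing}
The next lemma is the only place where we need more than the irrationality of $\theta$. We interpret $1/0$ as $\infty$.

\begin{lem}\label{lem:spacing}
Let $u,v$ be nonzero integers. For $K\ge\max(3,(2/C)^4)$ and all $N$,
\[
\sum_{\substack{a,b\ge1\\K<\max(a,b)\le N/K}}
\min\bigg(\frac1{\max(a,b)},\frac1{N\|(ua+vb)\theta\|}\bigg)^2
\ll_{u,v}(\log K)^{1-1/\kappa}.
\]
\end{lem}

\begin{proof}
By symmetry we may restrict to $b\le a$. Fix $a\in(K,N/K]$, put $\delta=\sqrt{a/N}$, and call $b$ \emph{bad} if $\|(ua+vb)\theta\|\le\delta$. If $b\ne b'$ are both bad, then $\|v(b-b')\theta\|\le2\delta$, so \eqref{eq:dioph} gives
\[
|v(b-b')|^\kappa\ge\log\frac C{2\delta}\ge\frac14\log\frac Na.
\]
Hence there are $\ll_v 1+a(\log(N/a))^{-1/\kappa}$ bad $b\le a$. Each contributes at most $1/a^2$, while every other $b\le a$ contributes at most $1/(N\delta)^2=1/(aN)$. The total is therefore
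\[
\ll_v\sum_{K<a\le N/K}\bigg(\frac1{a^2}+\frac1N+\frac1{a(\log(N/a))^{1/\kappa}}\bigg)
\ll\frac1K+\sum_{j\ge\lfloor\log K\rfloor}j^{-1/\kappa},
\]
where we grouped the $a$ according to $j=\lfloor\log(N/a)\rfloor$. Since $\kappa<1$, the lemma follows.
\end{proof}

\subsection{Exponential Sums over Coprime Pairs}

\begin{lem}\label{lem:coprime}
Fix integers $u,v$, not both zero, and a set $\mathcal A\subseteq\Z^2$ that is periodic modulo some integer $M\ge1$ in each coordinate. Then, as $x\to\infty$,
\[
\sumstar_{\substack{a,b\le x\\(a,b)\in\mathcal A}}e\big((ua+vb)\theta\big)=o(x^2).
\]
\end{lem}

\begin{proof}
Say $u\ne0$, and fix an integer $z\ge1$. Relaxing $\gcd(a,b)=1$ to $\gcd(a,b,z!)=1$ adds at most $\sum_{p>z}x^2/p^2\le x^2/z$ terms. For each $b$, the variable $a\le x$ now runs over a union of residue classes modulo $Mz!$. Each class gives a geometric series with ratio $e(uMz!\,\theta)\ne1$, which is bounded independently of $x$ and $b$. So the sum is at most $x^2/z+O_{u,M,z}(x)$ in absolute value. Let $x\to\infty$ and then $z\to\infty$.
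\end{proof}

\section{Probabilistic Input}

\begin{lem}\label{lem:stein}
Let $\CP$ be a finite set of primes and let $\lambda>0$. Let $X$, $W$ and $X_p$ $(p\in\CP)$ be bounded real random variables, with $|W|\le B$. Suppose that, for each $p\in\CP$, both $X-X_p$ and $W$ are functions of $(f(q))_{q\ne p}$, and that $\E[X_p\mid(f(q))_{q\ne p}]=0$. Then
\[
\big|\E e^{iX}-\E e^{-W/4}\big|\le\frac{e^{B/4}}\lambda\bigg(
\E\Big|\lambda X-\sum_{p\in\CP}X_p\Big|
+\E\Big|\sum_{p\in\CP}X_p^2-\frac{\lambda W}2\Big|
+\sum_{p\in\CP}\E|X_p|^3\bigg).
\]
\end{lem}

\begin{proof}
For $0\le s\le1$, put $Y_s=\exp(isX-(1-s^2)W/4)$. Then $|Y_s|\le e^{B/4}$, and differentiating in $s$ gives
\begin{equation}\label{eq:interpolate}
\E e^{iX}-\E e^{-W/4}=\int_0^1\E\big[(iX+sW/2)Y_s\big]\,ds.
\end{equation}
The variable $e^{-isX_p}Y_s$ is a function of $(f(q))_{q\ne p}$, so $\E[iX_pe^{-isX_p}Y_s]=0$. As $|e^{-ix}-1+ix|\le x^2$ for real $x$, it follows that
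\[
\big|\E[(iX_p+sX_p^2)Y_s]\big|\le e^{B/4}\,\E|X_p|^3.
\]
To finish, insert into \eqref{eq:interpolate} the identity
\[
\lambda\Big(iX+\frac{sW}2\Big)=i\Big(\lambda X-\sum_{p\in\CP}X_p\Big)
-s\Big(\sum_{p\in\CP}X_p^2-\frac{\lambda W}2\Big)+\sum_{p\in\CP}(iX_p+sX_p^2).\qedhere
\]
\end{proof}

\section{Reduction to Mean-Zero Trigonometric Polynomials}\label{sec:reduction}

To prove Theorem \ref{thm:B}, it is enough to show that every $g\in\BV$ satisfies
\begin{equation}\label{eq:goal}
\lim_{N\to\infty}\E e^{i\Re T_g(N)}=\E e^{-W_g/4}.
\end{equation}
Indeed, applying this to $\bar wg$ gives $\E e^{i\Re(\bar wT_g(N))}\to\E e^{-|w|^2W_g/4}$ for all complex $w$. The limit is at most $1$ however large $|w|$ is, which forces $W_g\ge0$ almost surely. The limit is then the characteristic function of $\sqrt{W_g}\,Z$, and L\'evy's continuity theorem applies.

Next, with $Q_L$ as in Lemma \ref{lem:W}, the estimates \eqref{eq:harper} and \eqref{eq:second} give
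\[
\limsup_{N\to\infty}\E|T_g(N)-T_{Q_L}(N)|\le\|g-\hat g(0)-Q_L\|_2.
\]
As $L\to\infty$, the right side tends to $0$ and $W_{Q_L}\to W_g$ uniformly. Since $|e^{ix}-e^{iy}|\le|x-y|$, we need only prove \eqref{eq:goal} for each fixed $Q_L$.

\section{Proof of the Limit Theorem}

In this section $g(t)=\sum_{0<|\ell|\le L}\hat g(\ell)e(\ell t)$ is fixed, and we write $\rho$, $W$, $T$ for $\rho_g$, $W_g$, $T_g(N)$. Thus $\rho(a,b)$ is the constant term of the trigonometric polynomial $g(at)\overline{g(bt)}$, and $\rho(ka,kb)=\rho(a,b)$. By \eqref{eq:parseval},
\begin{equation}\label{eq:support}
\rho(a,b)=0\qquad\text{if }\gcd(a,b)=1\text{ and }\max(a,b)>L.
\end{equation}
In particular, $W$ depends only on the $f(q)$ with $q\le L$.

\subsection{Fourth Moment Calculation}
For primes $p>L$, define
\[
U_p:=\frac1{\sqrt N}\sum_{\substack{n\le N\\p\mid n}}f(n)g(\theta n).
\]
Let $p,q>L$. Expanding $U_p\overline{U_q}$ and extracting the greatest common divisor $d$ of the two summation variables, we get
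\begin{equation}\label{eq:c}
U_p\overline{U_q}=\sumstar_{a,b}c_{p,q}(a,b)f(a)\overline{f(b)},\qquad
c_{p,q}(a,b):=\frac1N\sum_{\substack{d\le N/\max(a,b)\\p\mid da,\ q\mid db}}g(\theta da)\overline{g(\theta db)}.
\end{equation}
The divisibility conditions say that $d$ is a multiple of a certain divisor $r=r(a,b)$ of $pq$, and $r=[p,q]$ if $a,b\le L$. For fixed coprime $a,b$, equidistribution of the multiples of $r\theta$ and \eqref{eq:support} give
\begin{equation}\label{eq:climit}
\lim_{N\to\infty}c_{p,q}(a,b)=\frac{\rho(a,b)}{r\max(a,b)}=\frac1{[p,q]}\cdot\frac{\rho(a,b)}{\max(a,b)}.
\end{equation}
Moreover, expanding $g$ in \eqref{eq:c} leaves geometric series with ratios $e(r(\ell a-\ell'b)\theta)$, where $0<|\ell|,|\ell'|\le L$. So, uniformly in $a$, $b$ and $N$,
\begin{equation}\label{eq:cbound}
c_{p,q}(a,b)\ll\sum_{0<|u|,|v|\le pqL}\min\bigg(\frac1{\max(a,b)},\frac1{N\|(ua+vb)\theta\|}\bigg).
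\end{equation}

\begin{prop}\label{prop:fourth}
For fixed primes $p_1,p_2,p_3,p_4>L$, not necessarily distinct,
\[
\lim_{N\to\infty}\E\big[U_{p_1}\overline{U_{p_2}}\,\overline{U_{p_3}}\,U_{p_4}\big]
=\frac{\E W^2}{[p_1,p_2][p_3,p_4]}+\frac{\E W^2}{[p_1,p_3][p_2,p_4]}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:c} and orthonormality, the expectation equals
\[
\sumstar_{a,b}c_{p_1,p_2}(a,b)\overline{c_{p_3,p_4}(a,b)}.
\]
Fix a large $K>L$, take $N>K^2$, and split the sum into three ranges. Here $o(\cdot)$ refers to $N\to\infty$ with $K$ fixed. The $O$-constants may depend on the $p_i$, but not on $K$ or $N$.

\medskip
\textbf{Case 1 ($\max(a,b)\le K$).} This is a fixed finite sum. By \eqref{eq:climit}, \eqref{eq:support} and \eqref{eq:Wmoments}, it tends to $\E W^2/([p_1,p_2][p_3,p_4])$.

\medskip
\textbf{Case 2 ($K<\max(a,b)\le N/K$).} By \eqref{eq:cbound}, the Cauchy--Schwarz inequality and Lemma \ref{lem:spacing}, this range contributes $O((\log K)^{1-1/\kappa})$.

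\medskip
\textbf{Case 3 ($\max(a,b)>N/K$).} Insert the definitions of the two coefficients, with summation variables $d$ and $h$, and put $G_{d,h}(t)=g(dt)\overline{g(ht)}$. The contribution is
\[
\frac1{N^2}\sum_{d,h\ge1}\ \sum_{(a,b)\in\CR(d,h)}G_{d,h}(\theta a)\overline{G_{d,h}(\theta b)},
\]
where $\CR(d,h)$ is the set of coprime pairs $(a,b)$ with
\[
\frac NK<\max(a,b)\le\frac N{\max(d,h)},\qquad p_1\mid da,\quad p_2\mid db,\quad p_3\mid ha,\quad p_4\mid hb.
\]
This set is empty unless $d,h<K$. For each such $d,h$, expand the trigonometric polynomial $G_{d,h}$, whose constant term is $\rho(d,h)$. By Lemma \ref{lem:coprime}, used with $x=N/\max(d,h)$ and with $x=N/K$, every term $e((ua+vb)\theta)$ with $(u,v)\ne(0,0)$ has sum $o(N^2)$ over $\CR(d,h)$. The contribution is therefore
\begin{equation}\label{eq:case3}
\frac1{N^2}\sum_{d,h\ge1}|\rho(d,h)|^2\,\#\CR(d,h)+o(1)
=\frac1{N^2}\sumstar_{d,h\le L}|\rho(d,h)|^2\sum_{k\ge1}\#\CR(kd,kh)+o(1),
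\end{equation}
where we extracted the greatest common divisor $k$ and used \eqref{eq:support}.

Fix coprime $d,h\le L$, so that no $p_i$ divides $dh$. Through the injective map $(k,a,b)\mapsto(m,n)=(ka,kb)$, the sum over $k$ counts the pairs of positive integers with
\[
m,n\le\frac N{\max(d,h)},\qquad[p_1,p_3]\mid m,\qquad[p_2,p_4]\mid n,\qquad\frac{\max(m,n)}{\gcd(m,n)}>\frac NK.
\]
The last condition removes at most $\sum_{a,b\le N/K}N/\max(a,b)\le2N^2/K$ pairs. Hence
\[
\frac1{N^2}\sum_{k\ge1}\#\CR(kd,kh)=\frac1{\max(d,h)^2[p_1,p_3][p_2,p_4]}+O(1/K)+o(1).
\]
By \eqref{eq:Wmoments}, the expression \eqref{eq:case3} equals $\E W^2/([p_1,p_3][p_2,p_4])+O(1/K)+o(1)$.

\medskip
Add the three contributions, let $N\to\infty$, and then let $K\to\infty$.
\end{proof}

\subsection{Completion of the Argument}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Section \ref{sec:reduction}, it remains to prove \eqref{eq:goal} for our polynomial $g$. Fix a nonempty finite set $\CP$ of primes greater than $L$. Below, $p$ and $q$ run over $\CP$, limits are taken as $N\to\infty$, and implied constants do not depend on $\CP$. Put
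\[
\lambda=\sum_p\frac1p,\qquad X=\Re T,\qquad X_p=\Re U_p.
\]
Neither $T-U_p$ nor $W$ involves $f(p)$, while each term of $U_p$ contains a positive power of $f(p)$. So Lemma \ref{lem:stein} applies. We bound its three error terms in turn.

First, let $\omega(n)$ be the number of primes in $\CP$ dividing $n$. By orthogonality and the Chinese remainder theorem,
\[
\E\Big|\lambda T-\sum_pU_p\Big|^2=\frac1N\sum_{n\le N}(\lambda-\omega(n))^2|g(\theta n)|^2
\ll\frac1N\sum_{n\le N}(\lambda-\omega(n))^2\longrightarrow\sum_p\frac1p\Big(1-\frac1p\Big).
\]
Thus $\limsup\E|\lambda X-\sum_pX_p|\ll\sqrt\lambda$.

Second, we have
\begin{equation}\label{eq:three}
\E|U_pU_q|^2\to\frac{\E W^2}{pq}+\frac{\E W^2}{[p,q]^2},\qquad
\E\big[U_p^2\,\overline{U_q}^{\,2}\big]\to\frac{2\,\E W^2}{[p,q]^2},\qquad
\E\big[|U_p|^2W\big]\to\frac{\E W^2}p.
\end{equation}
The first two limits are Proposition \ref{prop:fourth} for $(p,p,q,q)$ and $(p,q,q,p)$. The third follows from \eqref{eq:c}, \eqref{eq:climit} and orthonormality, since $W=\overline W$ is a finite sum. Let
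\[
\sigma=\sum_{p,q}\frac1{[p,q]^2}\le\sum_p\frac1{p^2}+\Big(\sum_p\frac1{p^2}\Big)^2\ll1.
\]
Expanding the squares and using \eqref{eq:three}, we find
\begin{align*}
\E\Big(\sum_p|U_p|^2-\lambda W\Big)^2&\longrightarrow(\lambda^2+\sigma-2\lambda^2+\lambda^2)\,\E W^2=\sigma\,\E W^2,\\
\E\Big|\sum_pU_p^2\Big|^2&\longrightarrow2\sigma\,\E W^2.
\end{align*}
As $X_p^2=\frac12|U_p|^2+\frac12\Re(U_p^2)$, this gives $\limsup\E|\sum_pX_p^2-\lambda W/2|\ll1$.

Third, $\E|X_p|^3\le(\E|U_p|^4)^{3/4}\to(2\,\E W^2)^{3/4}p^{-3/2}$ by \eqref{eq:three}. So $\limsup\sum_p\E|X_p|^3\ll1$.

Lemma \ref{lem:stein} now yields
\[
\limsup_{N\to\infty}\big|\E e^{i\Re T}-\E e^{-W/4}\big|\ll\frac{\sqrt\lambda+1}\lambda.
\]
The left side does not depend on $\CP$. Since the sum of the reciprocals of the primes diverges, $\lambda$ can be taken arbitrarily large, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

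By Theorem \ref{thm:B} and \eqref{eq:second}, $S_g(N)=\sqrt{N/V_g(N)}\,T_g(N)$ tends in distribution to $\sqrt{W_g}\,Z/\|g\|_2$. In view of \eqref{eq:Wmoments}, statement (1) therefore says that $\sqrt{W_g}\,Z$ and $\sqrt{\E W_g}\,Z$ have the same law.

If (2) holds, only the term $a=b=1$ survives in $W_g$. Then $W_g=\E W_g$, and (1) follows.

Conversely, if (1) holds, comparing characteristic functions gives $\E e^{-W_g/4}=e^{-\E W_g/4}$. The exponential is strictly convex, so this equality in Jensen's inequality forces $W_g$ to be almost surely constant. By \eqref{eq:Wmoments},
\[
0=\E W_g^2-(\E W_g)^2=\sumstar_{a\ne b}\frac{|\rho_g(a,b)|^2}{\max(a,b)^2}.
\]
Every term must vanish, which is (2). \qed

\end{document}
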